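\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem 1.A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Pointwise Littlewood--Paley Characterizations
of Fractional Sobolev Spaces via Averages
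\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B25, 42B35, 46E30.
\endgraf {\it Key words and phrases}. Sobolev space, ball average,
Lusin area function, $g_\lambda^*$-function, pointwise equivalence,
ball Banach function space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Liu, Yang and Yuan showed that the Lusin area function of order $\alpha$
built from ball averages of $f$ has $L^p$ norm comparable to that of
$(-\Delta)^{\alpha/2}f$ when $\max\{1,\frac{2n}{n+2\alpha}\}<p<\infty$.
We prove that this area function is comparable \emph{at every point} to
$g^*_{1+2\alpha/n}((-\Delta)^{\alpha/2}f)$. For $\alpha\in(0,2)$ we determine
all compactly supported probability measures which can replace the ball average
in this statement. For $\alpha=2$ the statement holds exactly when $n\ge3$.
We then determine all ball Banach function spaces $X$ which can replace $L^p$
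in the norm equivalence: the maximal operator must be bounded on $X$ and on $X'$,
and $\alpha$ must be strictly larger than an index $\sigma(X)$. This index is
computed for rearrangement invariant, weighted Lebesgue and mixed-norm spaces.
\end{abstract}

\section{Introduction}\label{s1}

Descriptions of Sobolev spaces which use averages instead of derivatives are of
interest because they still make sense on a metric measure space. Let
$\chi:=|B(0,1)|^{-1}\one_{B(0,1)}$, $\chi_t:=t^{-n}\chi(\cdot/t)$,
$B_tf:=\chi_t*f$ and $D^\alpha:=(-\Delta)^{\alpha/2}$.
Alabern, Mateu and Verdera \cite{AMV} described the space
$W^{\alpha,p}(\rn)$ of all $f\in L^p(\rn)$ with $D^\alpha f\in L^p(\rn)$ by a
$g$-function of $B_tf-f$. The corresponding Lusin area functions are
$$\cs_\alpha(f)(x):=\left\{\int_0^\infty\int_{B(x,t)}
\left|\frac{B_tf(y)-f(y)}{t^\alpha}\right|^2dy\,\frac{dt}{t^{n+1}}\right\}^{1/2}$$
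for $\alpha\in(0,2)$ and, for $\alpha=2$,
$$\cs(f,g)(x):=\left\{\int_0^\infty\int_{B(x,t)}
\left|\frac{B_tf(y)-f(y)}{t^2}-B_tg(y)\right|^2dy\,\frac{dt}{t^{n+1}}\right\}^{1/2}.$$
For $\lambda\in(1,\infty)$, the functions $\cg^*_{\alpha,\lambda}(f)$ and
$\cg^*_\lambda(f,g)$ are obtained on replacing $\one_{B(x,t)}(y)$ by
$[t/(t+|x-y|)]^{\lambda n}$. The following theorem is due to Dai, Liu, Yang and
Yuan \cite[Theorems 1.1 and 1.2]{DLYY}, except for the case $\alpha=2$ with
$p\ge2$ or $n\le3$, which is due to He, Yang and Yuan \cite{HYY}.

\begin{theoremA}
Let $\alpha\in(0,2]$, $p\in(\max\{1,\frac{2n}{n+2\alpha}\},\infty)$ and
$f\in L^p(\rn)$. Then $f\in W^{\alpha,p}(\rn)$ if and only if
$\cs_\alpha(f)\in L^p(\rn)$ when $\alpha<2$, or $\cs(f,g)\in L^p(\rn)$ for some
$g\in L^p(\rn)$ when $\alpha=2$. The norm of the area function is then
equivalent to $\|D^\alpha f\|_{L^p(\rn)}$. The same holds for the
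$g_\lambda^*$-functions if $\lambda>\max\{1,2/p\}$. These characterizations
fail if $1<p<\frac{2n}{n+2\alpha}$.
\end{theoremA}

Sato, Wang, Yang and Yuan \cite{SWYY} extended Theorem 1.A to more general
averaging kernels and proved weak type estimates at $p=\frac{2n}{n+2\alpha}$.
Chang, Liu, Yang and Yuan \cite{CLYY} considered Triebel--Lizorkin spaces, and
Sato \cite{Sato} considered $H^1$ Sobolev spaces and bounded kernels with
compact support.

All these characterizations are statements about norms. There are classical
pointwise relations between other square functions. For $\alpha\in(0,1)$,
Stein \cite{Stein} compared
$\{\int|f(x+y)-f(x)|^2|y|^{-n-2\alpha}\,dy\}^{1/2}$ with Littlewood--Paley
functions of $D^\alpha f$, the upper bound being $g^*_\lambda(D^\alpha f)(x)$
with $\lambda<1+2\alpha/n$; the endpoint weak type estimates are due to
Fefferman \cite{Fe}. Sunouchi \cite{Su} and Kaneko and Sunouchi \cite{KS}
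found pointwise equivalences between Marcinkiewicz and Littlewood--Paley functions.

In this paper we show that Theorem 1.A comes from a two-sided pointwise
estimate with $\lambda$ exactly equal to
$$\lambda_\alpha:=1+2\alpha/n,$$
and we use this estimate to find all positive compactly supported averages and
all ball Banach function spaces for which the norm equivalence holds.

Let $\alpha\in(0,\infty)$. We call a compactly supported complex Borel measure
$\mu$ on $\rn$ \emph{$\alpha$-admissible} if $\mu(\rn)=1$,
$\int z^\kappa\,d\mu(z)=0$ for all multi-indices $\kappa$ with
$1\le|\kappa|\le\alpha$, and
\begin{equation}\label{adm}
\mu(V)\ne1\quad\text{for every linear subspace }V\ne\rn.
\end{equation}
Condition \eqref{adm} is automatic for integrable kernels. For $\alpha<2$, a
compactly supported probability measure is $\alpha$-admissible if and only if
it is not carried by a hyperplane through $0$ and, when $\alpha\ge1$, its
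barycenter is $0$. Examples are the averages over a centered ball, cube or
sphere, and over the vertices of a centered simplex. Throughout, the pair
$(\alpha,K)$ is of one of the following two types, where $\delta_0$ is the
Dirac mass at $0$:
\begin{itemize}
\item[(a)] $\alpha\in(0,\infty)$ and $K:=\mu-\delta_0$ with $\mu$
$\alpha$-admissible;
\item[(b)] $\alpha=2$, $n\ge3$ and $K:=\chi-\delta_0-\frac{\Delta\chi}{2n+4}$.
In this case we only apply $K$ to functions $f$ with $\Delta f\in L^1_\loc(\rn)$.
\end{itemize}
Define $K_t$ by $\widehat{K_t}(\xi):=\widehat K(t\xi)$, and let
\begin{align*}
\cs_K(f)(x)&:=\left\{\int_0^\infty\int_{B(x,t)}|K_t*f(y)|^2\,dy\,
\frac{dt}{t^{n+2\alpha+1}}\right\}^{1/2},\\
\cg^*_{K,\lambda}(f)(x)&:=\left\{\int_0^\infty\int_\rn|K_t*f(y)|^2
\left(\frac t{t+|x-y|}\right)^{\lambda n}dy\,\frac{dt}{t^{n+2\alpha+1}}\right\}^{1/2}.
\end{align*}
Thus $\cs_K(f)=\cs_\alpha(f)$ in case (a) with $d\mu=\chi\,dz$, and
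$\cs_K(f)=\cs(f,\frac{\Delta f}{2n+4})$ in case (b).

Fix a radial Schwartz function $\phi$ with $\widehat\phi(\xi)=1$ for
$|\xi|\le1$ and $\widehat\phi(\xi)=0$ for $|\xi|\ge2$. Put
$\varphi:=\phi-\phi_2$ and $\Lambda_jh:=\varphi_{2^{-j}}*h$. We use the
Littlewood--Paley $g^*_\lambda$-function in its dyadic form
\begin{equation}\label{gstar}
g_\lambda^*(h)(x):=\left\{\sum_{j\in\zz}\int_\rn
\frac{2^{jn}|\Lambda_jh(y)|^2}{(1+2^j|x-y|)^{\lambda n}}\,dy\right\}^{1/2}.
\end{equation}
Both $g^*_\lambda$ and $D^\alpha$ are defined on tempered distributions modulo
polynomials. Let $\cl_\alpha$ be the set of all $f\in L^1_\loc(\rn)$ with
$B_T|f|(0)=O(T^\alpha)$ as $T\to\infty$. It contains $L^p(\rn)$ for all
$p\in[1,\infty]$.

\begin{theorem}\label{T1}
Let $(\alpha,K)$ be of type {\rm(a)} or {\rm(b)}. The following equivalences
hold in $[0,\infty]$ for every $f\in\cl_\alpha$ and every $x\in\rn$, with
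constants independent of $f$ and $x$.
\begin{itemize}
\item[\rm(I)] $\cs_K(f)(x)\sim g^*_{\lambda_\alpha}(D^\alpha f)(x)$.
\item[\rm(II)] If $\lambda\in(1,\infty)$ and $\lambda\ne\lambda_\alpha$, then
$\cg^*_{K,\lambda}(f)(x)\sim g^*_{\min\{\lambda,\lambda_\alpha\}}(D^\alpha f)(x)$.
If $\lambda=\lambda_\alpha$, the same is true once the factor
$\log(e+2^j|x-y|)$ is inserted in the integral in \eqref{gstar}.
\end{itemize}
\end{theorem}

The restriction $n\ge3$ in case (b) cannot be removed; see Remark \ref{R2}.

Recall from \cite{SHYY} that a \emph{ball Banach function space} is a Banach
space $X$ of measurable functions on $\rn$ such that $|f|\le|g|$ implies
$\|f\|_X\le\|g\|_X$, $0\le f_k\uparrow f$ implies $\|f_k\|_X\uparrow\|f\|_X$,
and $\one_B\in X\cap X'$ for each ball $B$. Here $\|f\|_X:=\infty$ for
$f\notin X$, and $\|u\|_{X'}:=\sup_{\|f\|_X\le1}\int|fu|$. Then $X'$ is a space
of the same kind and $X''=X$. We write $D^\alpha f\in X$ if this class has a
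representative in $X$, and we put $W^{\alpha,X}:=\{f\in X:\ D^\alpha f\in X\}$.
We also put $\dot W^{\alpha,2}:=\{f\in\cl_\alpha:\ D^\alpha f\in L^2(\rn)\}$;
for such $f$, $D^\alpha f$ means the representative in $L^2(\rn)$.

For a cube $Q$, let $\langle h\rangle_Q$ be the average of $|h|$ over $Q$, and
let $\cd_j(Q)$ consist of the $2^{jn}$ cubes obtained by bisecting the sides of
$Q$ $j$ times. Define
$$M_{(j)}h(x):=\sup_{Q\ni x}\Bigg\{2^{-jn}\sum_{R\in\cd_j(Q)}
\langle h\rangle_R^2\Bigg\}^{1/2},\qquad j=0,1,2,\ldots.$$
Then $M:=M_{(0)}$ is the Hardy--Littlewood maximal operator and
$Mh\le M_{(j)}h\le2^{jn/2}Mh$. If $M$ is bounded on $X$, we set
$$\sigma(X):=\limsup_{j\to\infty}\frac1j\log_2\|M_{(j)}\|_{X\to X}\in[0,n/2].$$

\begin{theorem}\label{T2}
Let $X$ be a ball Banach function space.
\begin{itemize}
\item[\rm(I)] For $(\alpha,K)$ of type {\rm(a)} or {\rm(b)}, these two
conditions are equivalent:
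\begin{itemize}
\item[\rm(i)] $\|\cs_K(f)\|_X\sim\|D^\alpha f\|_X$ for all
$f\in\dot W^{\alpha,2}$, infinite values being allowed;
\item[\rm(ii)] $M$ is bounded on $X$ and on $X'$, and $\alpha>\sigma(X)$.
\end{itemize}
Suppose that they hold and that $f\in X$. In case {\rm(a)}, $f\in W^{\alpha,X}$
if and only if $\cs_K(f)\in X$. In case {\rm(b)}, $f\in W^{2,X}$ if and only if
$\cs(f,g)\in X$ for some $g\in X$, and then $g=\frac{\Delta f}{2n+4}$. In both
cases the norm equivalence in {\rm(i)} holds on $W^{\alpha,X}$.
\item[\rm(II)] For $\lambda\in(1,\infty)$, part {\rm(I)} remains true for
$\cg^*_{K,\lambda}(f)$ and $\cg^*_\lambda(f,g)$ if $\alpha>\sigma(X)$ is
replaced by $\min\{\alpha,n(\lambda-1)/2\}>\sigma(X)$.
\item[\rm(III)] If $\alpha\in(0,2)$ and $\mu$ is a compactly supported
probability measure which is not $\alpha$-admissible, then {\rm(i)} is false
for $K=\mu-\delta_0$.
\end{itemize}
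\end{theorem}

By (III) with $X=L^2(\rn)$, admissibility is also necessary for
Theorem \ref{T1}(I) when $\alpha<2$ and $\mu$ is a compactly supported
probability measure. So, for such measures, the norm equivalence in one single
space already implies the pointwise equivalence. We do not claim that
\eqref{adm} is necessary for complex measures.

\begin{corollary}\label{C}
In each of the following cases, condition {\rm(i)} of Theorem \ref{T2} holds
if and only if $\alpha>\sigma(X)$, where $\sigma(X)$ has the stated value.
\begin{itemize}
\item[\rm(i)] If $X$ is rearrangement invariant with Boyd indices
$1<p_X\le q_X<\infty$ (both equal to $p$ for $L^p$), then
$\sigma(X)=n(1/p_X-1/2)_+$.
\item[\rm(ii)] If $X=L^p(w)$ with $p\in(1,\infty)$ and $w\in A_p$, and
$1/\varrho:=(1/2-1/p)_+$, then
$\sigma(X)=\limsup_{j\to\infty}j^{-1}\log_2N_j$, where
$$N_j:=2^{-jn/2}\sup_Q\left\|\left\{[w(Q)/w(R)]^{1/p}
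\right\}_{R\in\cd_j(Q)}\right\|_{\ell^\varrho}.$$
\item[\rm(iii)] If $X=L^{\vec p}(\rn)$ is the mixed-norm space with
$\vec p\in(1,\infty)^n$, the norm being taken first in $x_1$ and last in $x_n$, then
$$\sigma(X)=\sum_{i=1}^n\left(\frac1{\min\{2,p_1,\ldots,p_i\}}-\frac12\right).$$
\end{itemize}
\end{corollary}

The assumptions on the Boyd indices and on $w$ just say that $M$ is bounded on
$X$ and $X'$, so they are necessary as well. For $X=L^p(\rn)$ the conditions of
Theorem \ref{T2} become those of Theorem 1.A. The endpoint
$p=\frac{2n}{n+2\alpha}$, left open in \cite{DLYY}, is excluded; see also
Remark \ref{R3}.

Section \ref{s2} contains the proof of Theorem \ref{T1}. The difficulty is the
lower bound for $\cs_K$. At a fixed point one cannot change the aperture of the
cone, and one has to recover all high frequencies of $f$, including those
located outside the cone. We do this by an iteration of Campanato type for
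local polynomial approximation (compare \cite{Do} for the use of such
approximation in potential spaces). Since $\widehat\mu$ need not decay,
repeated averaging alone does not smooth enough. Instead, we show that the
limiting values of the relevant multiplier lie in a countable compact set, and
we suppress them with the classical fact that such a set has Chebyshev constant
zero. Theorem \ref{T2} and Corollary \ref{C} are proved in Section \ref{s3}.
There we adapt Fefferman's argument \cite{Fe} for $g^*_\lambda$, we use a
theorem of Rutsky \cite{Ru}, and we obtain the strict inequality
$\alpha>\sigma(X)$ by iterating a maximal operator, an idea used for $M$ by
Lerner and Ombrosi \cite{LO}.

We end with some notation. We write $F\ls G$ if $F\le CG$ with $C$ independent
of the functions, points and scales involved, and $F\sim G$ if $F\ls G\ls F$.
The Fourier transform is $\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}\,dx$.
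Kernels and measures are dilated in the same way as $K$. Cubes are open, have
sides parallel to the axes and have side length $\ell(Q)$. Finally,
$a_+:=\max\{a,0\}$.

\section{Proof of Theorem \ref{T1}}\label{s2}

Fix $r_0\ge1$ with $\supp K\subset B(0,r_0)$. Let $m_0:=\lfloor\alpha\rfloor+1$
and fix $\beta\in(\alpha,m_0)$. In both cases $K$ has order at most $m_0$,
$\widehat K$ is bounded, and $K*P=0$ for all polynomials $P$ of degree less
than $m_0$. In case (b) this follows from
$|\widehat\chi(\xi)|\ls(1+|\xi|)^{-(n+1)/2}$, $n\ge3$, and the identity
$B_1P-P=\frac{\Delta P}{2n+4}$ for $\deg P\le2$.

Let $W(y):=(1+|y|)^{-L}$ with an arbitrary fixed $L>n$. We shall use the
elementary estimates
\begin{equation}\label{W}
\chi_t\ls W_t\sim\chi_t*W_t\quad\text{and}\quad
W_r*W_t\ls W_t\quad(0<r\le t).
\end{equation}
For a positive measurable function $\Psi$, put
$$G_\Psi(h):=\Bigg\{\sum_{j\in\zz}\Psi_{2^{-j}}*|\Lambda_jh|^2\Bigg\}^{1/2}.$$

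\begin{lemma}\label{lift}
Suppose that $\Psi(y+z)\le C(1+|z|)^C\Psi(y)$ for some $C$ and all $y,z\in\rn$.
Then, for all tempered distributions $f$ and all $h\in L^2(\rn)$, at every point,
$$[G_\Psi(D^\alpha f)]^2\sim\sum_{j\in\zz}2^{2j\alpha}\Psi_{2^{-j}}*|\Lambda_jf|^2
\quad\text{and}\quad G_\Psi(\mathcal R_ih)\ls G_\Psi(h),$$
where $\mathcal R_1,\ldots,\mathcal R_n$ are the Riesz transforms.
\end{lemma}

\begin{proof}
If $\psi$ is a Schwartz function, then $|\psi_t*u|^2\ls|\psi_t|*|u|^2$ and
$\Psi*|\psi|\ls\Psi$. Hence $\Psi_t*|\psi_t*u|^2\ls\Psi_t*|u|^2$. Each of
$\Lambda_jD^\alpha f$ and $2^{j\alpha}\Lambda_jf$ is obtained from the other by
convolution with $\psi_{2^{-j}}$ for some $\psi$ independent of $j$. In the same
way $\Lambda_j\mathcal R_ih$ is obtained from $\Lambda_jh$.
\end{proof}

The upper bounds rest on the following estimate at a single scale.

\begin{lemma}\label{upper}
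For all $f\in\cl_\alpha$ and $t>0$, at every point,
$$\chi_t*|K_t*f|^2\ls\sum_{2^jt\ge1}W_t*|\Lambda_jf|^2
+\sum_{2^jt<1}(2^jt)^{2\beta}\,W_{2^{-j}}*|\Lambda_jf|^2.$$
\end{lemma}

\begin{proof}
By translation we work at the point $0$, and we may assume that the right-hand
side is finite there. Let $B:=B(0,t)$ and $B^*:=B(0,(r_0+1)t)$. Taylor's
formula gives
\begin{equation}\label{taylor}
\sup_B|K_t*v|\ls t^{m_0}\sup_{B^*}|\nabla^{m_0}v|,\qquad v\in C^\infty(\rn).
\end{equation}
Since $f\in\cl_\alpha$, we have
$\sup_{B^*}|\nabla^{m_0}\phi_T*f|=O(T^{\alpha-m_0})\to0$ as $T\to\infty$.
Therefore, on $B$,
$$K_t*f=K_t*u+\sum_{2^jt<1}K_t*\Lambda_jf,\qquad
u:=\sum_{2^jt\ge1}\Lambda_jf,$$
where the last series converges in the sense of distributions.

If $2^jt<1$, then \eqref{taylor} and $\Lambda_jf=\phi_{2^{-j-1}}*\Lambda_jf$ yield
$$\sup_B|K_t*\Lambda_jf|\ls(2^jt)^{m_0}
\left[W_{2^{-j}}*|\Lambda_jf|^2(0)\right]^{1/2}.$$
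As $\beta<m_0$, the Cauchy--Schwarz inequality bounds the contribution of these
terms by the second sum in the statement.

Choose a Schwartz function $\psi$ with $\supp\widehat\psi\subset B(0,1/4)$ and
$|\psi|\ge1$ on $B(0,r_0+1)$. If $2^jt\ge1$, the spectrum of
$\psi(\cdot/t)\Lambda_jf$ lies in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. These sets
have bounded overlap. Since $K_t*u=K_t*(u\one_{B^*})$ on $B$ and $\widehat K$
is bounded, the Plancherel theorem gives
$$\int_B|K_t*u|^2\ls\int_{B^*}|u|^2\le\int_\rn|\psi(\cdot/t)u|^2
\ls\sum_{2^jt\ge1}\int_\rn|\psi(\cdot/t)\Lambda_jf|^2.$$
It remains to divide by $t^n$ and to note that $|\psi|^2\ls W$.
\end{proof}

The lower bounds need two preparatory lemmas. In case (a) let
$$\Theta:=\{\mu(V):\ V\ne\rn\text{ is a linear subspace}\},$$
and in case (b) let $\Theta:=\{0\}$. In both cases $1\notin\Theta$.

\begin{lemma}\label{theta}
The set $\Theta$ is countable and compact. For each $\epsilon>0$ there are
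$d\in\mathbb N$ and $\theta_1,\ldots,\theta_d\in\Theta$ such that
$$\max_{\theta\in\Theta}\prod_{l=1}^d
\left|\frac{\theta-\theta_l}{1-\theta_l}\right|<\epsilon^d.$$
\end{lemma}

\begin{proof}
Only case (a) needs an argument. Call a subspace $V$ minimal if
$|\mu|(V\setminus V')>0$ for every subspace $V'\subsetneq V$. Each subspace
contains a minimal one from which it differs by a $|\mu|$-null set. If $V$ is
minimal and $\dim V=k\ge1$, then, choosing the vectors one at a time, we see
that the set of all $(z_1,\ldots,z_k)$ whose span is $V$ has positive
$|\mu|^{\otimes k}$-measure. These sets are disjoint for different $V$. So there
are countably many minimal subspaces, and $\Theta$ is countable.

Given a sequence of proper subspaces $V_k$, choose a subspace $V$ of the largest
dimension which is contained in $V_k$ for infinitely many $k$, and keep only
these $k$. Each $z\notin V$ then lies in only finitely many $V_k$. Hence
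$\one_{V_k}\to\one_V$ pointwise and $\mu(V_k)\to\mu(V)\in\Theta$. Thus $\Theta$
is compact.

Write $\Theta=\{\tau_1,\tau_2,\ldots\}$, with repetitions if necessary, and fix
$b>\diam\Theta$. The continuous functions
$\prod_{i=1}^J(|\theta-\tau_i|/b)^{2^{-i}}$ decrease to $0$ on $\Theta$ as
$J\to\infty$. By Dini's theorem, for any $\delta\in(0,1)$, one of them is at
most $\delta$ on $\Theta$. For this $J$, list each $\tau_i$, $i\le J$, exactly
$2^{J-i}$ times. We obtain $d=2^J-1$ points $\theta_l$ with
$\prod_l|\theta-\theta_l|\le(b\delta)^d$ on $\Theta$. It suffices to take
$\delta<\epsilon\dist(1,\Theta)/b$.
\end{proof}

Fix $\eta\in C_c^\infty((1,2))$ with $\int\eta=1$, and let
$$\nu:=\delta_0+\int_1^2\eta(s)K_s\,ds,\qquad A:=1+4r_0.$$
In case (a), $\nu$ is a measure and
$\widehat\nu(\xi)=\int\widehat\eta(\xi\cdot z)\,d\mu(z)$. In case (b),
$$\nu=\int_1^2\eta(s)\chi_s\,ds-\frac1{2n+4}\,\Delta\int_1^2s^2\eta(s)\chi_s\,ds$$
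belongs to $C_c^\infty(\rn)$, because both integrals do. In either case
$\widehat\nu(0)=1$ and $\supp\nu\subset B(0,\frac{A-1}2)$.

\begin{lemma}\label{decay}
For each $N\in\mathbb N$ there is a bounded sequence of complex numbers $c_l$
such that the measures
$$\nu^{(l)}:=\delta_0-c_l(\delta_0-\nu_{A^{-l}}),\qquad
\rho^{(k)}:=\nu^{(1)}*\cdots*\nu^{(k)}$$
satisfy $|\widehat{\rho^{(k)}}(\xi)|\le C(1+\min\{|\xi|,A^k\})^{-N}$ with $C$
independent of $k\in\mathbb N$ and $\xi\in\rn$.
\end{lemma}

\begin{proof}
Take $\theta_1,\ldots,\theta_d$ from Lemma \ref{theta} with $\epsilon=A^{-N}$,
extend them to a sequence of period $d$, and put $c_l:=(1-\theta_l)^{-1}$. Then
\begin{equation}\label{prod}
\widehat{\rho^{(k)}}(\xi)=\prod_{l=1}^k
\frac{\widehat\nu(A^{-l}\xi)-\theta_l}{1-\theta_l}.
\end{equation}
By uniform continuity there is $\varepsilon>0$ such that
\begin{equation}\label{block}
\prod_{l=1}^d\left|\frac{\omega_l-\theta_l}{1-\theta_l}\right|\le A^{-Nd}
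\quad\text{if }\max_l|\omega_l-\theta|<\varepsilon\text{ for some }\theta\in\Theta.
\end{equation}
Call $\zeta\in\rn\setminus\{0\}$ \emph{good} if there is $\theta\in\Theta$ with
$|\widehat\nu(A^i\zeta)-\theta|<\varepsilon$ for all $i\in\{0,\ldots,d-1\}$, and
\emph{bad} otherwise. We claim that
\begin{equation}\label{bad}
\sup_{\xi\in\rn}\#\{l\in\zz:\ |A^{-l}\xi|\ge1\text{ and }A^{-l}\xi
\text{ is bad}\}<\infty.
\end{equation}
In case (b) this is clear, as $\widehat\nu$ vanishes at infinity. In case (a), put
$$F(\zeta):=\frac1{|\zeta|}+\int_\rn\frac{|\zeta\cdot z|}{1+|\zeta\cdot z|^2}\,d|\mu|(z).$$
Summing geometric series, we see that $\sum_{l:\,|A^{-l}\xi|\ge1}F(A^{-l}\xi)$
is bounded uniformly in $\xi$. So it suffices to show that $F$ has a positive
lower bound on the bad points.

Suppose instead that $\zeta_q$ are bad and $F(\zeta_q)\to0$. Choose a subspace
$U$ of the largest dimension on which some subsequence of the functionals
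$z\mapsto\zeta_q\cdot z$ is bounded, and pass to a subsequence which converges
on $U$. By maximality, $|\zeta_q\cdot z|\to\infty$ for each $z\notin U$. Also
$U\ne\rn$, since $|\zeta_q|\to\infty$. Let $V:=\{z\in U:\ \zeta_q\cdot z\to0\}$.
From $F(\zeta_q)\to0$ and Fatou's lemma we get $|\mu|(U\setminus V)=0$. Since
$\widehat\eta(0)=1$ and $\widehat\eta$ vanishes at infinity, dominated
convergence gives $\widehat\nu(A^i\zeta_q)\to\mu(V)\in\Theta$ for every fixed
$i$. Hence $\zeta_q$ is good for large $q$. This contradiction proves \eqref{bad}.

Now let $J$ be the number of $l\in\{1,\ldots,k\}$ with $A^l\le|\xi|$, so that
$A^J\sim1+\min\{|\xi|,A^k\}$. A factor in \eqref{prod} with $l>J$ has modulus at
most $1+CA^{-l}|\xi|$, so the product of these factors is bounded. Divide the
indices $l\le J$ into the blocks $\{(i-1)d+1,\ldots,id\}$,
$1\le i\le\lfloor J/d\rfloor$, and fewer than $d$ remaining indices. If
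$A^{-id}\xi$ is good, the $i$th block contributes at most $A^{-Nd}$, by
\eqref{block}. By \eqref{bad}, the number of all other factors is bounded, and
each of them is bounded. Therefore $|\widehat{\rho^{(k)}}(\xi)|\ls A^{-NJ}$.
\end{proof}

\begin{lemma}\label{lower}
For all $f\in\cl_\alpha$ and $r>0$, at every point,
$$\sum_{2^jr\ge1}\chi_r*|\Lambda_jf|^2\ls
\int_r^\infty\left(\frac rt\right)^{2\beta}\chi_t*|K_t*f|^2\,\frac{dt}t.$$
\end{lemma}

\begin{proof}
We again work at $0$. Fix an integer $m>n+\alpha$, and let $\mathcal P_m$ be the
space of polynomials of degree at most $m$. Put
$$E(r):=\int_r^\infty\left(\frac rt\right)^m
\left[\chi_t*|K_t*f|^2(0)\right]^{1/2}\frac{dt}t.$$
Since $m>\beta$, it suffices to bound the left-hand side by $C[E(r)]^2$. For a
locally integrable $u$, define
\begin{align*}
\omega(u,t)&:=t^{-n/2}\inf_{P\in\mathcal P_m}\|u-P\|_{L^2(B(0,t/2))},\\
e(u,t)&:=t^{-n/2}\|u-\nu_t*u\|_{L^2(B(0,t/2))}.
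\end{align*}

\emph{Step 1.} We show that there is $k\in\mathbb N$ such that, for all smooth
$u$ and all $t>0$,
\begin{equation}\label{camp}
\omega(u,t)\le A^{-km}\omega(u,A^kt)+C\sum_{l=0}^{k-1}e(u,A^lt).
\end{equation}
By dilation we may take $t=A^{-k}$. Let $B:=B(0,A^{-k}/2)$. Apply
Lemma \ref{decay} with $N=m+n+1$, and put
$\pi^{(l)}:=\nu^{(l+1)}*\cdots*\nu^{(k)}$ for $0\le l<k$ and
$\pi^{(k)}:=\delta_0$. Then
$$u-\rho^{(k)}*u=\sum_{l=1}^kc_l\,\pi^{(l)}*(u-\nu_{A^{-l}}*u).$$
The support of $\pi^{(l)}$ lies in the closed ball about $0$ of radius
$\frac{A-1}2\sum_{i=l+1}^kA^{-i}=\frac12(A^{-l}-A^{-k})$. Hence
\begin{equation}\label{tele}
A^{kn/2}\|u-\rho^{(k)}*u\|_{L^2(B)}\le C_k\sum_{l=1}^ke(u,A^{-l}).
\end{equation}
Let $P$ attain the infimum in $\omega(u,1)$, and let
$v:=(u-P)\one_{B(0,1/2)}$. On $B$ we have
$\rho^{(k)}*u=\rho^{(k)}*P+\rho^{(k)}*v$, and $\rho^{(k)}*P\in\mathcal P_m$.
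Split $\rho^{(k)}*v=v'+v''$, where $v'$ and $v''$ have spectra in
$\{|\xi|\le A^k\}$ and $\{|\xi|\ge A^k\}$, respectively. By Lemma \ref{decay},
with constants independent of $k$,
$$\|\nabla^{m+1}v'\|_{L^\infty(\rn)}\ls\|v\|_{L^2(\rn)},\qquad
\|v''\|_{L^2(\rn)}\ls A^{-kN}\|v\|_{L^2(\rn)}.$$
Approximating $v'$ on $B$ by its Taylor polynomial, we obtain
$\omega(\rho^{(k)}*u,A^{-k})\le C_0A^{-k(m+1)}\omega(u,1)$ with $C_0$
independent of $k$. Fix $k$ with $A^k\ge C_0$. Then \eqref{camp} follows from
\eqref{tele}.

\emph{Step 2.} We show that
\begin{equation}\label{osc}
\omega(f,t)\ls E(t),\qquad t>0.
\end{equation}
Let $\psi\in C_c^\infty(B(0,1))$ be non-negative with integral $1$, and let
$u:=\psi_\epsilon*f$ with $\epsilon<t/2$. Since $f\in\cl_\alpha$, we have
$\omega(u,T)=O(T^{n+\alpha})=o(T^m)$ as $T\to\infty$. Thus iteration of
\eqref{camp} gives $\omega(u,t)\ls\sum_{l\ge0}A^{-lm}e(u,A^lt)$, with a constant
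independent of $\epsilon$. For $\tau\ge t$, the identity
$u-\nu_\tau*u=-\int\eta(s)\,\psi_\epsilon*K_{s\tau}*f\,ds$ and the Minkowski
inequality give
$$e(u,\tau)\ls\int_\tau^{2\tau}\left[\chi_s*|K_s*f|^2(0)\right]^{1/2}\frac{ds}s.$$
Hence $\omega(u,t)\ls E(t)$. As $\epsilon\to0$, $u\to f$ almost everywhere and
in $L^1(B(0,t/2))$. The minimizing polynomials converge as well, since the
orthogonal projection onto $\mathcal P_m$ is continuous on $L^1(B(0,t/2))$.
Fatou's lemma now proves \eqref{osc}.

\emph{Step 3.} Assume that $E(r)<\infty$, and note that
$E(2^ir)\le2^{im}E(r)$. For $i\ge1$ let $P_i\in\mathcal P_m$ be the best
approximation of $f$ in $L^2(B(0,2^ir))$. By \eqref{osc} and the equivalence of
norms on $\mathcal P_m$, we have $|P_{l+1}-P_l|\ls2^{(i-l)m}2^{lm}E(r)$ on
$B(0,2^ir)$ for $1\le l<i$. Consequently
\begin{equation}\label{growth}
B_{2^ir}|f-P_1|(0)\ls i2^{im}E(r).
\end{equation}
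Write $f-P_1=f'+f''$ with $f':=(f-P_1)\one_{B(0,2r)}$. Then
$\Lambda_jf=\Lambda_jf'+\Lambda_jf''$. By the Plancherel theorem and \eqref{osc},
$$\sum_{j\in\zz}\chi_r*|\Lambda_jf'|^2(0)\ls r^{-n}\|f'\|^2_{L^2(\rn)}\ls[E(r)]^2.$$
If $|y|<r$ and $2^jr\ge1$, then \eqref{growth} and the decay of $\varphi$ give
$$|\Lambda_jf''(y)|\ls\sum_{i\ge2}(2^{i+j}r)^{-m-1}\,i2^{im}E(r)\ls(2^jr)^{-1}E(r).$$
Squaring and summing over these $j$ completes the proof of Lemma \ref{lower}.
\end{proof}

We can now combine the two local estimates.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $L=\lambda n$. For $\Psi\in\{\chi,W\}$ let
$\widetilde\Psi:=\int_1^\infty\Psi_t\,t^{-2\alpha-1}\,dt$. Direct integration
shows that $\widetilde\chi(y)\sim(1+|y|)^{-\lambda_\alpha n}$ and
$$\widetilde W(y)\sim\begin{cases}
(1+|y|)^{-n\min\{\lambda,\lambda_\alpha\}},&\lambda\ne\lambda_\alpha,\\
(1+|y|)^{-\lambda_\alpha n}\log(e+|y|),&\lambda=\lambda_\alpha.
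\end{cases}$$
So the theorem asserts that
\begin{equation}\label{main}
\cs_K(f)\sim G_{\widetilde\chi}(D^\alpha f)\quad\text{and}\quad
\cg^*_{K,\lambda}(f)\sim G_{\widetilde W}(D^\alpha f).
\end{equation}
By the Tonelli theorem and Lemma \ref{lift},
\begin{equation}\label{fub}
\int_0^\infty\sum_{2^jt\ge1}\Psi_t*|\Lambda_jf|^2\,\frac{dt}{t^{2\alpha+1}}
=\sum_{j\in\zz}2^{2j\alpha}\widetilde\Psi_{2^{-j}}*|\Lambda_jf|^2
\sim[G_{\widetilde\Psi}(D^\alpha f)]^2.
\end{equation}

Integrate the estimate of Lemma \ref{lower} against $r^{-2\alpha-1}\,dr$. Since
$\beta>\alpha$, \eqref{fub} gives $G_{\widetilde\chi}(D^\alpha f)\ls\cs_K(f)$.
If we first convolve that estimate with $W_r$, then, by \eqref{W}, it holds
with $W$ in place of $\chi$ on both sides. Integration then gives
$G_{\widetilde W}(D^\alpha f)\ls\cg^*_{K,\lambda}(f)$.

Next, convolve the estimate of Lemma \ref{upper} with $W_t$, use \eqref{W}, and
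integrate against $t^{-2\alpha-1}\,dt$. We obtain
$$[\cg^*_{K,\lambda}(f)]^2\ls\sum_{j\in\zz}2^{2j\alpha}
(\widetilde W+W)_{2^{-j}}*|\Lambda_jf|^2\ls[G_{\widetilde W}(D^\alpha f)]^2,$$
because $W\ls\widetilde W$. This proves (II). Finally, by (II),
$\cs_K(f)\ls\cg^*_{K,\lambda_\alpha+1}(f)\ls g^*_{\lambda_\alpha}(D^\alpha f)$,
which proves (I).
\end{proof}

\begin{remark}\label{R2}
Theorem \ref{T1}(I) is false for the kernel in (b) if $n\le2$. Take a radial
$f\ne0$ with $\widehat f\in C_c^\infty(\rn\setminus\{0\})$. Then
$[g^*_{1+4/n}(\Delta f)(x)]^2\ls|x|^{-n-4}$. The standard asymptotic formula
$\widehat\chi(\xi)=c|\xi|^{-(n+1)/2}[\cos(|\xi|-\frac{(n+1)\pi}4)+O(|\xi|^{-1})]$
gives $\|K_t*f\|_{L^2(\rn)}^2\sim t^{3-n}$ for large $t$. The function $K_t*f$
is radial, and its $L^2$ norm outside $B(0,3t/2)$ tends to $0$. If
$|x|\le t\le1.1|x|$, then $B(x,t)$ contains the sector
$\{y\in B(0,3t/2):\ x\cdot y>0.9|x||y|\}$. Hence
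$[\cs_K(f)(x)]^2\gtrsim|x|^{-2n-1}$ for large $|x|$, and $2n+1<n+4$.
\end{remark}

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C}}\label{s3}

For $\gamma>0$ write $G_\gamma:=g^*_{1+2\gamma/n}$. Thus $G_\gamma=G_W$ with
$L=n+2\gamma$, and
\begin{equation}\label{Wt}
W_t(y)=t^{2\gamma}(t+|y|)^{-n-2\gamma}.
\end{equation}
We compare $G_\gamma$ with the maximal operator
$$\cm_\gamma h(x):=\sup_{Q\ni x}[h]_Q,\qquad
[h]_Q:=\Bigg\{\sum_{j=0}^\infty2^{-j(n+2\gamma)}
\sum_{R\in\cd_j(Q)}\langle h\rangle_R^2\Bigg\}^{1/2}.$$
Note that $|h|\le Mh\le\cm_\gamma h$ almost everywhere.

\begin{lemma}\label{open}
Let $M$ be bounded on $X$. Then $\cm_\gamma$ is bounded on $X$ if and only if
$\gamma>\sigma(X)$.
\end{lemma}

\begin{proof}
Sufficiency follows from $\cm_\gamma h\le\sum_{j\ge0}2^{-j\gamma}M_{(j)}h$. For
necessity, we claim that the iterates of $\cm_\gamma$ satisfy, for $k\ge0$ and
$x\in Q$,
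\begin{equation}\label{iter}
[\cm_\gamma^{k+1}h(x)]^2\ge\sum_{j=0}^\infty\binom{j+k}k2^{-j(n+2\gamma)}
\sum_{R\in\cd_j(Q)}\langle h\rangle_R^2.
\end{equation}
This is the definition when $k=0$. If it holds for $k$, apply it to each
$Q'\in\cd_i(Q)$ to bound $\langle\cm_\gamma^{k+1}h\rangle_{Q'}^2$ from below,
and insert the result in $[\cm_\gamma^{k+1}h]_Q^2$. A cube of $\cd_j(Q)$ has
exactly one ancestor in $\cd_i(Q)$ for each $i\le j$, and
$\sum_{i=0}^j\binom{j-i+k}k=\binom{j+k+1}{k+1}$. So \eqref{iter} holds for $k+1$.

Let $b:=\|\cm_\gamma\|^2_{X\to X}\in[1,\infty)$. For large $j$ take
$k:=\lfloor j/(2b)\rfloor$. Then $\binom{j+k}k\ge(j/k)^k\ge(2b)^k$, and
\eqref{iter} yields
$$\|M_{(j)}\|_{X\to X}^2\le2^{2j\gamma}b^{k+1}\binom{j+k}k^{-1}
\le b\,2^{2j\gamma-k}.$$
Hence $\sigma(X)\le\gamma-\frac1{4b}<\gamma$.
\end{proof}

\begin{lemma}\label{below}
If $0\le h\in L^2(\rn)$, then $\cm_\gamma h\ls Mh+G_\gamma(h)$ at every point.
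\end{lemma}

\begin{proof}
Let $x\in Q$ and $2^{-k}\le\ell(Q)<2^{-k+1}$. Choose a Schwartz function
$\Phi\ge0$ with $\Phi\ge1$ on $B(0,2\sqrt n)$ and
$\supp\widehat\Phi\subset B(0,1)$. If $y\in R\in\cd_j(Q)$, then
$$\langle h\rangle_R\ls\Phi_{2^{-k-j}}*h(y)
=\Phi_{2^{-k-j}}*\phi_{2^{-k}}*h(y)+\sum_{i=1}^j\Phi_{2^{-k-j}}*\Lambda_{k+i}h(y).$$
By \eqref{W}, the first term on the right has modulus at most $CMh(x)$. By
\eqref{W} and \eqref{Wt},
$$\frac1{|Q|}\int_Q|\Phi_{2^{-k-j}}*\Lambda_{k+i}h|^2
\ls W_{2^{-k}}*|\Lambda_{k+i}h|^2(x)\le2^{2i\gamma}a_i^2,$$
where $a_i:=[W_{2^{-k-i}}*|\Lambda_{k+i}h|^2(x)]^{1/2}$. Therefore
$$\Bigg\{2^{-j(n+2\gamma)}\sum_{R\in\cd_j(Q)}\langle h\rangle_R^2\Bigg\}^{1/2}
\ls2^{-j\gamma}Mh(x)+\sum_{i=1}^j2^{-(j-i)\gamma}a_i.$$
Take the $\ell^2$ norm in $j$ and use $\sum_ia_i^2\le[G_\gamma(h)(x)]^2$.
\end{proof}

The proof of the next lemma follows the scheme of \cite{Fe}, with the
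decomposition adapted to $\cm_\gamma$.

\begin{lemma}\label{CZ}
Let $w$ be a weight with $Mw\le C_1w$ almost everywhere, and let
$\int|h(x)|(1+|x|)^{-n}\,dx<\infty$. For $s>0$ put
$\Omega:=\{\cm_\gamma h>s\}$. Then
\begin{equation}\label{dist}
w(\{G_\gamma(h)>s\})\ls w(\Omega)+s^{-2}\int_{\rn\setminus\Omega}|h|^2w.
\end{equation}
Moreover, $\int G_\gamma(h)\,w\ls\int(\cm_\gamma h)\,w$. The constants depend on
$w$ only through $C_1$.
\end{lemma}

\begin{proof}
The last assertion follows by integrating \eqref{dist} in $s$, because
$|h|\le\cm_\gamma h$. To prove \eqref{dist}, we may assume that the open set
$\Omega$ is not $\rn$. Let $Q_i$ be its dyadic Whitney cubes, with centers $x_i$
and side lengths $\ell_i$. For some $j_0$ depending only on $n$, each $Q_i$
belongs to $\cd_{j_0}(Q)$ for a cube $Q$ which meets $\rn\setminus\Omega$. Hence
$\langle h\rangle_{Q_i}\le[h]_{Q_i}\ls s$. Put
$$b^i:=\left(h-\frac1{|Q_i|}\int_{Q_i}h\right)\one_{Q_i},\qquad
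b:=\sum_ib^i,\qquad v:=h-b.$$
Then $[b^i]_{Q_i}\ls s$. Since $W_t*w\ls Mw\ls w$, the weighted
Littlewood--Paley inequality $\sum_j\int|\Lambda_jv|^2w\ls\int|v|^2w$, valid for
$w\in A_2$ (see \cite{Ku}), gives
$$\int_\rn[G_\gamma(v)]^2w\ls\int_\rn|v|^2w
\ls\int_{\rn\setminus\Omega}|h|^2w+s^2w(\Omega).$$
By the Chebyshev inequality, it remains to prove that
\begin{equation}\label{badpart}
\int_{\rn\setminus\Omega}[G_\gamma(b)]^2w\ls s^2w(\Omega).
\end{equation}
Write $\Lambda_jb=U_j+V_j$, where $U_j$ is the sum of the $\Lambda_jb^i$ with
$\ell_i\le2^{-j}$.

The cancellation of $b^i$ gives
$|U_j|\ls s\,W_{2^{-j}}*\sum_{\ell_i\le2^{-j}}2^j\ell_i\one_{Q_i}$. The cubes
are disjoint, so the Cauchy--Schwarz inequality and \eqref{W} yield
$$\sum_{j\in\zz}\int_\rn(W_{2^{-j}}*|U_j|^2)\,w
\ls s^2\sum_i\sum_{j:\,2^j\ell_i\le1}(2^j\ell_i)^2w(Q_i)\ls s^2w(\Omega).$$

Let $\mathbb E_j$ denote averaging over the dyadic cubes of side length
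$2^{-j}$. Then $|V_j|\ls W_{2^{-j}}*\sum_{\ell_i>2^{-j}}\mathbb E_j|b^i|$, and
these summands live on the disjoint cubes $Q_i$. Thus
$W_{2^{-j}}*|V_j|^2\ls W_{2^{-j}}*\sum_{\ell_i>2^{-j}}(\mathbb E_j|b^i|)^2$. If
$x\notin\Omega$ and $y\in Q_i$, then $|x-y|\sim\ell_i+|x-x_i|$. Hence, by
\eqref{Wt}, for $x\notin\Omega$,
\begin{align*}
\sum_{j\in\zz}W_{2^{-j}}*|V_j|^2(x)
&\ls\sum_i\frac1{(\ell_i+|x-x_i|)^{n+2\gamma}}
\sum_{j:\,2^{-j}<\ell_i}2^{-2j\gamma}\int_{Q_i}(\mathbb E_j|b^i|)^2\\
&\le\sum_i\left(\frac{\ell_i}{\ell_i+|x-x_i|}\right)^{n+2\gamma}[b^i]_{Q_i}^2.
\end{align*}
The integral of the $i$th term against $w$ is
$\ls s^2|Q_i|\inf_{Q_i}Mw\ls s^2w(Q_i)$. This proves \eqref{badpart} and
Lemma \ref{CZ}.
\end{proof}

If $M$ is bounded on $X'$, then $(1+|\cdot|)^{-n}\ls M\one_{B(0,1)}\in X'$, and so
\begin{equation}\label{emb}
\int_\rn|h(x)|(1+|x|)^{-n}\,dx\ls\|h\|_X.
\end{equation}
In particular, $X\subset\cl_\alpha$ and $X$ contains no nonzero polynomial.
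A class modulo polynomials then has at most one representative in $X$.

\begin{lemma}\label{LP}
Let $M$ be bounded on $X$ and on $X'$.
\begin{itemize}
\item[\rm(i)] If $\gamma>\sigma(X)$, then $\|G_\gamma(h)\|_X\ls\|h\|_X$ for all
$h\in X$.
\item[\rm(ii)] If $\gamma>0$ and $h$ is a tempered distribution with
$G_\gamma(h)\in X$, then $h$ agrees modulo polynomials with some $H\in X$, and
$\|H\|_X\ls\|G_\gamma(h)\|_X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the Rubio de Francia iteration. If $\|u\|_{X'}=1$, then
$w:=\sum_{k\ge0}(2\|M\|_{X'\to X'})^{-k}M^k|u|$ satisfies $|u|\le w$,
$\|w\|_{X'}\le2$ and $Mw\le2\|M\|_{X'\to X'}w$. By \eqref{emb} and Lemmas
\ref{CZ} and \ref{open}, $\int G_\gamma(h)|u|\ls\|\cm_\gamma h\|_X\ls\|h\|_X$.
Since $X''=X$, this proves (i).

(ii) Let $u$ be bounded with compact support, and put
$u^j:=(\Lambda_{j-1}+\Lambda_j+\Lambda_{j+1})u$. Then
$\int u\Lambda_jh=\int u^j\Lambda_jh$. Since $\sigma(X')\le n/2<n$, part (i)
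applies to $G_n$ on $X'$. Thus, by the Cauchy--Schwarz inequality,
$$\sum_{j\in\zz}\left|\int u\Lambda_jh\right|
\le\int\sum_{j\in\zz}\chi_{2^{-j}}*|u^j\Lambda_jh|
\ls\int G_\gamma(h)G_n(u)\ls\|G_\gamma(h)\|_X\|u\|_{X'}.$$
So the functions $H^J:=\sum_{|j|\le J}\Lambda_jh$ satisfy
$\|H^J\|_X\ls\|G_\gamma(h)\|_X$, and $\int H^Ju$ converges for each such $u$.
For each ball $B$ the space $L^1(B)$ is weakly sequentially complete. Hence
there is $H\in L^1_\loc(\rn)$ with $\int H^Ju\to\int Hu$ for all such $u$, and
$\|H\|_X=\|H\|_{X''}\ls\|G_\gamma(h)\|_X$. By \eqref{emb}, the convergence
extends to Schwartz functions $u$. Therefore $\Lambda_jH=\Lambda_jh$ for all
$j$, which means that $H-h$ is a polynomial.
\end{proof}

The last ingredient is the following result of Rutsky \cite{Ru}, in the form
stated in \cite[Section 1.1]{Ni}.

\begin{lemma}\label{Rut}
Let $X$ be a ball Banach function space. If $\|\mathcal R_ih\|_X\ls\|h\|_X$ for
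all $i\in\{1,\ldots,n\}$ and all bounded $h$ with compact support, then $M$ is
bounded on $X$ and on $X'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
We treat (I) and (II) together. For (I), let $T:=\cs_K$,
$G:=G_{\widetilde\chi}$ and $\gamma:=\alpha$. For (II), let
$T:=\cg^*_{K,\lambda}$, let $G:=G_{\widetilde W}$ be as in \eqref{main}, and let
$\gamma:=\min\{\alpha,n(\lambda-1)/2\}$. In both cases, pointwise,
\begin{equation}\label{sand}
T(f)\sim G(D^\alpha f)\quad\text{and}\quad
G_\gamma\ls G\ls G_{\gamma'}\quad\text{for each }\gamma'\in(0,\gamma).
\end{equation}

Suppose that $M$ is bounded on $X$ and $X'$ and that $\gamma>\sigma(X)$. Choose
$\gamma'\in(\sigma(X),\gamma)$. By \eqref{sand} and Lemma \ref{LP}, a function
$f\in\cl_\alpha$ satisfies $T(f)\in X$ if and only if $D^\alpha f\in X$, and then
$\|T(f)\|_X\sim\|D^\alpha f\|_X$. By \eqref{emb}, which also holds for
$L^2(\rn)$, representatives of the same class in $X$ and in $L^2(\rn)$ coincide.
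This proves (i), and it proves the description of $W^{\alpha,X}$ in case (a).

In case (b) two further points need checking. First, if $f\in W^{2,X}$, then
$\Delta f=H+P$ with $H\in X$ and $P$ a polynomial. By \eqref{emb},
$P=\phi_t*P=(\Delta\phi_t)*f-\phi_t*H\to0$ pointwise as $t\to\infty$. So
$\Delta f\in X$, and $g:=\frac{\Delta f}{2n+4}$ has the required property.
Second, let $f,g\in X$ and $\cs(f,g)\in X$; this covers (II) too, since
$\cs(f,g)\ls\cg^*_\lambda(f,g)$. Let $u\in C_c^\infty(\rn)$, let $B$ be a ball
containing $\supp u+B(0,1)$, and put $F^t:=t^{-2}(B_tf-f)-B_tg$. For $t<1$ we have
$|\int F^tu|\le\|u\|_{L^\infty(\rn)}\int_B(\chi_t*|F^t|^2)^{1/2}$. The Minkowski
inequality gives
$$\left\{\int_0^1\left|\int F^tu\right|^2\frac{dt}t\right\}^{1/2}
\ls\|u\|_{L^\infty(\rn)}\int_B\cs(f,g)<\infty.$$
But $\int F^tu\to\int(\frac{f\Delta u}{2n+4}-gu)$ as $t\to0$, so this limit is
$0$. Hence $\Delta f=(2n+4)g\in X$.

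Conversely, suppose that $\|T(f)\|_X\sim\|D^\alpha f\|_X$ on
$\dot W^{\alpha,2}$. Every $h\in L^2(\rn)$ equals $D^\alpha f$ for some
$f\in\dot W^{\alpha,2}$. Indeed, add the $L^2$ function with Fourier transform
$\one_{\{|\xi|>1\}}|\xi|^{-\alpha}\widehat h(\xi)$ to
$$(2\pi)^{-n}\int_{|\xi|\le1}\Bigg[e^{ix\cdot\xi}-
\sum_{l=0}^{\lfloor\alpha\rfloor}\frac{(ix\cdot\xi)^l}{l!}\Bigg]
\frac{\widehat h(\xi)}{|\xi|^\alpha}\,d\xi=O(|x|^\alpha).$$
By \eqref{sand}, $\|G(h)\|_X\sim\|h\|_X$ for all $h\in L^2(\rn)$. Lemma
\ref{lift} then gives
$$\|\mathcal R_ih\|_X\ls\|G(\mathcal R_ih)\|_X\ls\|G(h)\|_X\ls\|h\|_X,$$
so $M$ is bounded on $X$ and $X'$ by Lemma \ref{Rut}. Now Lemma \ref{below} and
\eqref{sand} show that $\|\cm_\gamma h\|_X\ls\|h\|_X$ for $0\le h\in L^2(\rn)$.
By monotone convergence this holds for all $h\in X$, and Lemma \ref{open}
yields $\gamma>\sigma(X)$. This proves (I) and (II).

For (III), suppose that (i) holds. Fix $0\ne u\in C_c^\infty(\rn)$ and define
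$a$ by $\widehat a(\xi):=|\xi|^{2-\alpha}\widehat u(\xi)$. Then
$a\in L^2(\rn)$ is nonzero and smooth with bounded derivatives, and
$D^\alpha a=-\Delta u\in X$. Thus $\cs_K(a)\in X$. There are two ways in which
$\mu$ can fail to be admissible.

If $\alpha\ge1$ and $z_0:=\int z\,d\mu(z)\ne0$, then
$K_t*a=-tz_0\cdot\nabla a+O(t^2)$. So $\cs_K(a)=\infty$ on the nonempty open set
$\{z_0\cdot\nabla a\ne0\}$, which is impossible.

If $\mu$ is carried by $\{z:\ z\cdot\xi_0=0\}$ with $|\xi_0|=1$, put
$a^N(x):=e^{iN\xi_0\cdot x}a(x)$. Then $\cs_K(a^N)=\cs_K(a)$, whereas
$N^{-\alpha}|D^\alpha a^N|\to|a|$ uniformly as $N\to\infty$. Hence
$\|D^\alpha a^N\|_X\to\infty$, contradicting (i). The proof of Theorem \ref{T2}
is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
In each case $M$ is bounded on $X$ and $X'$, by the theorems of Lorentz and
Shimogaki (see \cite{BS}), of Muckenhoupt, and of Bagby \cite{Ba}, respectively.
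So we only need to compute $\sigma(X)$.

(i) For $r\in[1,2]$, the inclusion $\ell^r\subset\ell^2$ gives
$M_{(j)}h\le2^{jn(1/r-1/2)}(M|h|^r)^{1/r}$. The operator
$h\mapsto(M|h|^r)^{1/r}$ is of weak type $(r,r)$ and is bounded on
$L^\infty(\rn)$. By Boyd's theorem \cite{BS}, it is bounded on $X$ if $r<p_X$.
Hence $\sigma(X)\le n(1/p_X-1/2)_+$.

Conversely, a non-negative integrable simple function is equimeasurable with
some $h=\sum_ia_i\one_{R_i}$, where $R_i\in\cd_j(Q_i)$ and the cubes $Q_i$ are
disjoint. Then $2^{jn/2}M_{(j)}h\ge\sum_ia_i\one_{Q_i}$, and the last function
is equimeasurable with $h(2^{-j}\cdot)$. The dilation $h\mapsto h(2^{-j}\cdot)$
has norm at least $2^{jn/p_X}$ on $X$. So $\sigma(X)\ge n/p_X-n/2$.

(ii) The norm of a diagonal operator from $\ell^p$ to $\ell^2$ is the
$\ell^\varrho$ norm of its entries. Thus $N_j$ is the best constant, over all
$Q$ and all $a_R\ge0$, in
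$$\Bigg\{2^{-jn}\sum_{R\in\cd_j(Q)}a_R^2\Bigg\}^{1/2}
\le N_j\Bigg\{\sum_{R\in\cd_j(Q)}a_R^p\frac{w(R)}{w(Q)}\Bigg\}^{1/p}.$$
Testing on $\sum_Ra_R\one_R$ shows that $1\le N_j\le\|M_{(j)}\|_{X\to X}$.

The $A_p$ condition gives $\langle h\rangle_R^pw(R)\ls\int_R|h|^pw$. Hence
$[M_{(j)}h(x)]^p\ls N_j^p\sup_{Q\ni x}w(Q)^{-1}\int_Q|h|^pw$. As $w$ is
doubling, $M_{(j)}$ is of weak type $(p,p)$ with respect to $w$, with norm
$\ls N_j$. Choose $r\in(1,p)$ with $w\in A_r$, and define $b\ge1$ by
$b^{p-r}=2^{jnr/2}$. Split $h$ at the heights $s/3$ and $bs$, and apply
$M_{(j)}\le2^{jn/2}M$ to the top part. This gives
$$w(\{M_{(j)}h>s\})\ls\frac{N_j^p}{s^p}\int_{\{s/3<|h|\le bs\}}|h|^pw
+\frac{2^{jnr/2}}{s^r}\int_{\{|h|>bs\}}|h|^rw.$$
Integration against $s^{p-1}\,ds$ yields
$\|M_{(j)}\|_{X\to X}^p\ls(1+j)N_j^p$, which proves (ii).

(iii) Put $q_i:=\min\{2,p_1,\ldots,p_i\}$ and take $r_i\in[1,q_i)$. Let
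$M^{[i]}$ be the one-dimensional maximal operator in the variable $x_i$, and
let $T_ih:=(M^{[i]}|h|^{r_i})^{1/r_i}$. By \cite{Ba}, $M^{[i]}$ is bounded on a
mixed-norm space whenever the first $i$ exponents lie in $(1,\infty)$. So $T_i$
is bounded on $X$. Averaging over the cubes of $\cd_j(Q)$ is a contraction on
$L^{\vec r}(Q)$, and $\ell^{\vec r}\subset\ell^2$. Hence
$$M_{(j)}h(x)\le2^{j\sum_i(1/r_i-1/2)}\sup_{Q\ni x}
\frac{\|h\one_Q\|_{L^{\vec r}(\rn)}}{\|\one_Q\|_{L^{\vec r}(\rn)}}
\le2^{j\sum_i(1/r_i-1/2)}\,T_n\cdots T_1h(x).$$
Letting $r_i\to q_i$, we obtain $\sigma(X)\le\sum_i(1/q_i-1/2)$.

For the reverse inequality let $I:=\{i:\ q_i<2\}$. For $i\in I$, let $k(i)$ be
the least $k$ with $p_k=q_i$; then $k(i)\le i$ and $k(k(i))=k(i)$. Denote by
$d_l(t)$ the $l$th digit of $t\in(0,1)$ in base $2^j$, and put
$$F:=\{x\in(0,1)^n:\ d_{n+1}(x_i)=d_i(x_{k(i)})\text{ for all }i\in I\}.$$
If $Q\in\cd_{jn}((0,1)^n)$, then, up to a null set, $F\cap Q$ is a union of
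cubes of $\cd_j(Q)$ with total measure $2^{-j\#I}|Q|$. So
$M_{(j)}\one_F\ge2^{-j\#I/2}$ almost everywhere on $(0,1)^n$. The conditions
with different values of $k(i)$ involve disjoint groups of variables. If $b$
conditions have $k(i)=k$, then $x_k$ is the first variable of their group, and
they hold on a set of $x_k$ of measure $2^{-jb}$, whatever the other variables
are. Consequently $\|\one_F\|_X=2^{-j\sum_{i\in I}1/q_i}$, and
$\|M_{(j)}\|_{X\to X}\ge2^{j\sum_i(1/q_i-1/2)}$. This completes the proof of
Corollary \ref{C}.
\end{proof}

\begin{remark}\label{R3}
Suppose that $p_0:=\frac{2n}{n+2\alpha}>1$.

(i) If $f\in\cl_\alpha$ is not a polynomial, then some $\Lambda_jD^\alpha f$ is
nonzero. Theorem \ref{T1} gives $\cs_K(f)(x)\ge c(1+|x|)^{-n/p_0}$ with $c>0$
depending on $f$. So, for $p\in[1,p_0]$, no nonzero $f\in L^p(\rn)$ satisfies
$\cs_K(f)\in L^p(\rn)$.

(ii) The endpoint weak type estimate, known for the kernels of \cite{SWYY},
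holds for all pairs $(\alpha,K)$ of type (a) or (b). This follows at once from
Theorem \ref{T1} and Fefferman's theorem on $g^*_\lambda$, and it can also be
read off from Lemma \ref{CZ}. Let $I_\alpha$ be the Riesz potential. For
$Q=(0,1)^n$, the Hardy--Littlewood--Sobolev inequality gives, with $\gamma=\alpha$,
$$[h]_Q\le\Bigg\|\sum_{j\ge0}2^{-j\alpha}\mathbb E_j|h\one_Q|\Bigg\|_{L^2(\rn)}
\ls\|I_\alpha|h\one_Q|\|_{L^2(\rn)}\ls\|h\|_{L^{p_0}(Q)}.$$
By translation and dilation, $\cm_\alpha h\ls(M|h|^{p_0})^{1/p_0}$. Hence
\eqref{dist} yields
$\|\cs_K(f)\|_{L^{p_0,\infty}(w)}\ls\|D^\alpha f\|_{L^{p_0}(w)}$ for every
$w\in A_1$ and every $f\in\cl_\alpha$ with $D^\alpha f\in L^{p_0}(w)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMV} R. Alabern, J. Mateu and J. Verdera, A new characterization of
Sobolev spaces on $\rn$, Math. Ann. 354 (2012), 589--626.

\bibitem{Ba} R. J. Bagby, An extended inequality for the maximal function,
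Proc. Amer. Math. Soc. 48 (1975), 419--422.

\bibitem{BS} C. Bennett and R. Sharpley, Interpolation of Operators, Academic
Press, Boston, 1988.

\bibitem{CLYY} D.-C. Chang, J. Liu, D. Yang and W. Yuan, Littlewood--Paley
characterizations of Haj\l asz--Sobolev and Triebel--Lizorkin spaces via
averages on balls, arXiv:1601.03467.

\bibitem{DLYY} F. Dai, J. Liu, D. Yang and W. Yuan, Littlewood--Paley
characterizations of fractional Sobolev spaces via averages on balls,
arXiv:1511.07598.

\bibitem{Do} J. R. Dorronsoro, A characterization of potential spaces,
Proc. Amer. Math. Soc. 95 (1985), 21--31.

\bibitem{Fe} C. Fefferman, Inequalities for strongly singular convolution
operators, Acta Math. 124 (1970), 9--36.

\bibitem{HYY} Z. He, D. Yang and W. Yuan, Littlewood--Paley characterizations
of second-order Sobolev spaces via averages on balls, Canad. Math. Bull. 59
(2016), 104--118.

\bibitem{KS} M. Kaneko and G. Sunouchi, On the Littlewood--Paley and
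Marcinkiewicz functions in higher dimensions, T\^ohoku Math. J. 37 (1985),
343--365.

\bibitem{Ku} D. S. Kurtz, Littlewood--Paley and multiplier theorems on weighted
$L^p$ spaces, Trans. Amer. Math. Soc. 259 (1980), 235--254.

\bibitem{LO} A. K. Lerner and S. Ombrosi, A boundedness criterion for general
maximal operators, Publ. Mat. 54 (2010), 53--71.

\bibitem{Ni} Z. Nieraeth, The Muckenhoupt condition, arXiv:2405.20907.

\bibitem{Ru} D. V. Rutsky, $\mathrm A_1$-regularity and boundedness of Riesz
transforms in Banach lattices of measurable functions, Zap. Nauchn. Sem. POMI
447 (2016), 113--122.

\bibitem{Sato} S. Sato, Characterization of $H^1$ Sobolev spaces by square
functions of Marcinkiewicz type, J. Fourier Anal. Appl. 25 (2019), 842--873.

\bibitem{SWYY} S. Sato, F. Wang, D. Yang and W. Yuan, Generalized
Littlewood--Paley characterizations of fractional Sobolev spaces,
Commun. Contemp. Math. 20 (2018), 1750077.

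\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball
quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{Stein} E. M. Stein, The characterization of functions arising as
potentials, Bull. Amer. Math. Soc. 67 (1961), 102--104.

\bibitem{Su} G. Sunouchi, On the functions of Littlewood--Paley and
Marcinkiewicz, T\^ohoku Math. J. 36 (1984), 505--519.

\end{thebibliography}

\end{document}
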